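\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\EE{{\mathcal{E}}}
\def\FF{{\mathcal{F}}}
\def\DD{{\mathcal{D}}}
\def\HH{{\mathcal{H}}}
\def\ee{{\mathrm{e}}}

\begin{document}

\title[The spectral criterion for criticality]{The exact range of the spectral criterion for criticality of Schr\"odinger forms with non-local perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider local and non-local Feynman-Kac perturbations of an irreducible quasi-regular Dirichlet form. The criterion of Takeda and Li decides subcriticality, criticality and supercriticality by the sign of the bottom of a spectrum. We prove that it is valid for a perturbation and all smaller ones if and only if the bottom of the spectrum at infinity is positive. No Feller property, absolute continuity or Kato-type condition is assumed. Under absolute continuity we also show that a single linear normalization makes the criterion valid for every perturbation.
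\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

Takeda \cite{T14} classified Schr\"odinger forms by asking whether a positive superharmonic function exists and, if so, whether the $h$-transform is transient or recurrent. For a strong Feller process and a Green-tight potential, he showed that the class can be read off from the bottom of the spectrum of a time-changed operator. Li \cite[Theorem~4.1]{L17} carried this criterion over to non-local perturbations. In this paper we find the exact range in which the criterion is valid, and we give a substitute that works outside this range.

Let $(\EE,\FF)$ be a symmetric quasi-regular Dirichlet form on $L^2(E,m)$, where $E$ is a Lusin space and $m$ is $\sigma$-finite with full support. Let $X$ be the associated process, with lifetime $\zeta$ and L\'evy system $(N,H)$, and let $\mu_H$ be the Revuz measure of $H$. Our terminology is that of \cite{CF12,FOT11}. By the transfer method \cite{CMR94}, the results of these books for regular forms are available.

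A \emph{perturbation} is an additive functional
\[
 A=A^+-A^-,\qquad A^\pm_t=A^{\mu^\pm}_t+\sum_{s\le t}F^\pm(X_{s-},X_s).
\]
Here $A^{\mu^\pm}$ are the positive continuous additive functionals (PCAFs) of positive smooth measures $\mu^\pm$. The functions $F^\pm$ are the positive and negative parts of a real symmetric Borel function $F$ that vanishes on the diagonal and at the cemetery. We ask only that $N(|F|\wedge1)\cdot\mu_H$ be smooth, so that the sums are finite for $t<\zeta$. In particular $F$ may be unbounded. Put
\[
 G^+:=\ee^{F^+}-1,\qquad G^-:=1-\ee^{-F^-},\qquad \rho^\pm:=\mu^\pm+NG^\pm\cdot\mu_H .
\]
The measure $\rho^-$ is smooth, and so is $\rho^+$ when $F^+$ is bounded. The one standing assumption is:
\begin{description}
\item[(I)] $X$ is irreducible, and either $X$ is transient or $\rho^-\neq0$.
\end{description}
The next condition, which follows from the strong Feller property, is used only in \S\ref{SEC5}:
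\begin{description}
\item[(AC)] for $m$-a.e.\ $x$, the $1$-resolvent kernel of $X$ at $x$ is absolutely continuous with respect to $m$.
\end{description}

For $f\ge0$ set $P^{-A}_tf(x):=\mathbf E_x(\ee^{A_t}f(X_t);\,t<\zeta)\in[0,\infty]$, and let $\HH^+$ be the set of quasi-continuous $h$ such that $0<h<\infty$ and $P^{-A}_th\le h$ q.e.\ for every $t>0$. For $h\in\HH^+$, the semigroup $P^{-A,h}_tf:=h^{-1}P^{-A}_t(fh)$ is sub-Markovian. As in \cite[\S1.6]{FOT11}, it is \emph{transient} if $\int_0^\infty P^{-A,h}_tf\,dt<\infty$ a.e.\ for some strictly positive $f$. It is \emph{recurrent} if this integral is infinite a.e.\ for every such $f$. The following is the definition of \cite{T14,L17}, phrased for the semigroup so that no closedness of a form is needed.

\begin{definition}
The perturbation $A$, or its Schr\"odinger form, is
\begin{itemize}
\item[(1)] \emph{subcritical} if $(P_t^{-A,h})$ is transient for some $h\in\HH^+$;
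\item[(2)] \emph{critical} if $(P_t^{-A,h})$ is recurrent for some $h\in\HH^+$;
\item[(3)] \emph{supercritical} if $\HH^+=\emptyset$.
\end{itemize}
\end{definition}

Let $X^{A^-}$ be the subprocess obtained by killing with $M_t:=\ee^{-A^-_t}$. By \cite{Y96a,Y96b}, its Dirichlet form has domain $\FF^{A^-}=\FF\cap L^2(E,\rho^-)$, and
\begin{equation}\label{EQ1KIL}
\begin{aligned}
 \EE^{A^-}(u,u)=\EE(u,u)&+\int u^2d\mu^-\\
 &+\iint u(x)u(y)G^-(x,y)N(x,dy)\mu_H(dx).
\end{aligned}
\end{equation}
Write $\DD$ for its extended Dirichlet space and $\DD_+$ for the non-negative elements, always taken quasi-continuous. The positive part of $A$ is encoded by the symmetric measure
\[
 B(dxdy):=\mu^+(dx)\delta_x(dy)+G^+(x,y)N(x,dy)\mu_H(dx),
\]
whose marginals equal $\rho^+$. With $B(u,v):=\iint u(x)v(y)B(dxdy)$, the Schr\"odinger form is
\[
 \EE^{-A}(u):=\EE^{A^-}(u,u)-B(u,u)\in[-\infty,\infty),\qquad u\in\DD_+ .
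\]
When $\rho^+$ is smooth, we define the bottom of the spectrum and the bottom of the spectrum at infinity by
\begin{align}
 \lambda(A)&:=\inf\Big\{\EE^{-A}(u):u\in\DD_+,\ \int u^2d\rho^+=1\Big\},\label{EQ1LAM}\\
 \lambda_\infty(A)&:=\inf\Big\{\liminf_{n\to\infty}\EE^{-A}(u_n):
 \begin{array}{l}u_n\in\DD_+,\ \int u_n^2d\rho^+=1,\\ u_n\to0\ m\text{-a.e.}\end{array}\Big\},\label{EQ1LIN}
\end{align}
where $\inf\emptyset=+\infty$. In the setting of \cite{L17}, $\lambda(A)$ is the number denoted there by $\lambda(\mu+F)$. This follows from $\EE^{-A}(|u|)\le\EE^{-A}(u)$ and fact (4) of \S\ref{SEC2}. We say that \emph{the spectral criterion holds for $A$} if subcriticality, criticality and supercriticality of $A$ are equivalent to $\lambda(A)>0$, $\lambda(A)=0$ and $\lambda(A)<0$ respectively. Li proved this for strong Feller $X$ and bounded $F$, assuming $\rho^-\in\mathbf K(X)$, $\mu^+\in\mathbf K_\infty(X^{A^-})$ and $F^+\in\mathbf A_\infty(X^{A^-})$. These are Kato-type classes from \cite{C02}.

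We now describe our results. Write $\tilde A\preceq A$ if $\tilde\mu^-=\mu^-$, $\tilde F^-=F^-$, $\tilde\mu^+\le\mu^+$ and $\tilde F^+\le F^+$. Li's hypotheses pass from $A$ to every $\tilde A\preceq A$. Theorem~\ref{THM41} identifies the weakest hypothesis with this property:
\[
 \text{the spectral criterion holds for all }\tilde A\preceq A
 \quad\Longleftrightarrow\quad\lambda_\infty(A)>0 .
\]
It also translates this condition into Hardy inequalities on shrinking sets. Thus the criterion with the normalization \eqref{EQ1LAM} cannot be freed of all hypotheses. Theorem~\ref{THM51} shows that another normalization can. Under \textbf{(AC)} there is a function $g$, depending only on $X^{A^-}$, such that the sign of
\[
 \inf\Big\{\EE^{-A}(u):u\in\DD_+,\ \int ug\,dm=1\Big\}
\]
classifies $A$ for \emph{every} positive part $A^+$. Example~\ref{EX53} shows that \textbf{(AC)} cannot simply be omitted here.

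Several papers are close to ours. Kim and Kuwae \cite{KK21} extended the criterion to generalized Feynman-Kac functionals, and Ooi \cite{O26} obtained one for subordinated operators. Both rely on Green-tightness. Takeda and Uemura \cite{TU23} removed Green-tightness from the implication ``$\lambda>0$ gives subcriticality'' for local perturbations. They point out in their introduction that they cannot classify the borderline case. Schmidt \cite{S22} developed criticality theory for closed positivity preserving forms, and proved that irreducible semigroups of kernel operators have excessive functions. Our \S\ref{SEC3} is a pathwise counterpart of parts of \cite{TU23,S22}.

That a gap at infinity produces a ground state is a familiar principle for elliptic operators \cite{Te98,PT05}. The use of positivity in place of compactness goes back to Gross \cite{G72}, and \S\ref{SEC5} uses the small functions of Markov chain theory \cite{N84}. What we add is the necessity of the gap condition, its sufficiency under \textbf{(I)} alone, and a normalization that serves all positive parts at once.

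\section{Smooth measures of Hardy class}\label{SEC2}

We collect here the potential theory of $X^{A^-}$ that will be needed. Put $\|u\|:=\EE^{A^-}(u,u)^{1/2}$. Since $0\le G^-\le1$, \eqref{EQ1KIL} gives
\[
 \|u\|^2\le\EE(u,u)+\int u^2d\rho^-\le3\|u\|^2,\qquad u\in\FF^{A^-}.
\]
Hence $X^{A^-}$ is irreducible and transient. It has the same exceptional sets, smooth measures and quasi-continuous functions as $X$; see \cite[\S5.1]{CF12}. Killing does not change the Revuz measure of a PCAF \cite{FG88}. So the $\alpha$-potential of a smooth measure $\nu$ relative to $X^{A^-}$ is
\[
 R_\alpha\nu(x):=\mathbf E_x\int_0^\zeta\ee^{-\alpha t}M_t\,dA^\nu_t,\qquad\alpha\ge0 .
\]
We extend $R_\alpha$ additively to countable sums of smooth measures, which we call \emph{admissible}. We write $R:=R_0$ and $R_\alpha f:=R_\alpha(f\cdot m)$. The word \emph{excessive} refers to $X^{A^-}$ off an exceptional set. Thus $R_\alpha\nu$ is $\alpha$-excessive.

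The following facts are standard; see \cite[\S\S1.5, 2.1, 2.2, 4.6, 4.7, 5.1, 6.1]{FOT11}.
\begin{itemize}
\item[(1)] $(\DD,\|\cdot\|)$ is a Hilbert space, and $\|\,|u|\,\|\le\|u\|$. If $\sum\|u_n\|<\infty$, then $u_n\to0$ q.e. A bounded sequence that tends to $0$ $m$-a.e.\ tends to $0$ weakly.
\item[(2)] For admissible $\nu,\nu'$ we have $\int R_\alpha\nu\,d\nu'=\int R_\alpha\nu'\,d\nu$ and
\[
 \int R_\alpha\nu\,d\nu=\sup\Big\{\Big(\int|u|\,d\nu\Big)^2:u\in\FF^{A^-},\ \EE^{A^-}_\alpha(u,u)\le1\Big\}.
\]
If this is finite for $\alpha=0$, we say that $\nu$ has \emph{finite energy}. Then $R\nu\in\DD$ and $\EE^{A^-}(R\nu,u)=\int u\,d\nu$ for $u\in\DD$.
\item[(3)] The probability $p_K$ that $X^{A^-}$ hits a non-exceptional Borel set $K$ is positive q.e. If $v$ is excessive and $v\ge\delta$ on $K$, then $v\ge\delta p_K$ q.e. An $\alpha$-excessive function that is positive on a non-exceptional set is positive q.e. One that is finite on a non-exceptional set is finite q.e.\ and quasi-continuous.
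\item[(4)] If $\eta$ is smooth, then $\FF^{A^-}\cap L^2(E,\eta)$ is dense in $\DD$. Each $u\in\DD_+$ is the limit, in norm and q.e., of functions $u_k$ from this space with $0\le u_k\le u$.
\item[(5)] If $\eta$ is smooth, there is a strictly positive $\phi\in L^2(E,\eta)$ such that $\phi\cdot\eta$ has finite energy.
\end{itemize}

The next lemma is Fitzsimmons' Hardy inequality \cite{F00}. We include a proof by the Schur test.

\begin{lemma}\label{LM21}
Let $\nu\neq0$ be admissible, and suppose that $v:=R_\alpha\nu$ is finite q.e. Then $\int u^2v^{-1}d\nu\le\EE^{A^-}_\alpha(u,u)$ for $u\in\FF^{A^-}$. If $\alpha=0$, this holds for all $u\in\DD$.
\end{lemma}

\begin{proof}
Let $\nu'\le\nu$ be finite and put $\eta:=v^{-1}\cdot\nu'$, so that $R_\alpha(v\eta)\le v$. For $w\ge0$, the Cauchy-Schwarz inequality gives $R_\alpha(w\eta)^2\le vR_\alpha(w^2v^{-1}\eta)$. By (2),
\[
 \int R_\alpha(w\eta)^2d\eta\le\int R_\alpha(v\eta)\,w^2v^{-1}d\eta\le\int w^2d\eta .
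\]
Hence $\int R_\alpha(w\eta)w\,d\eta\le\int w^2d\eta$. By (2) again, $(\int|u|w\,d\eta)^2\le\EE^{A^-}_\alpha(u,u)\int w^2d\eta$. Take the supremum over $w$ and let $\nu'\uparrow\nu$. The last assertion follows from (4) and Fatou's lemma.
\end{proof}

For smooth $\nu$ set $\|\nu\|_H:=\sup\{\int u^2d\nu:u\in\DD_+,\|u\|\le1\}$. We say that $\nu$ is of \emph{Hardy class} if $\|\nu\|_H<\infty$. Lemma~\ref{LM21} gives $\|\nu\|_H\le\|R\nu\|_\infty$. It also shows that every smooth $\eta$ admits Borel sets $E_j$ with
\begin{equation}\label{EQ2EXH}
 E_j\uparrow E\ \text{ q.e.},\qquad\|1_{E_j}\eta\|_H<\infty .
\end{equation}
Indeed, take $E_j:=\{R(\phi\eta)\le j\phi\}$ with $\phi$ as in (5).

Let $C$ be a symmetric measure with $0\le C\le B$, and let $\rho_C$ be its marginal. Set $\|C\|_H:=\sup\{C(u,u):u\in\DD_+,\|u\|\le1\}$. This quantity is monotone and subadditive in $C$, and continuous along increasing sequences. We have
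\begin{equation}\label{EQ2CS}
 C(|u|,|v|)^2\le\int u^2d\rho_C\int v^2d\rho_C,\qquad\text{so that}\qquad\|C\|_H\le\|\rho_C\|_H .
\end{equation}
For $v\ge0$ the measure $Cv(dx):=\int_{y\in E}v(y)C(dxdy)$ is admissible, and we put
\[
 T_Cv:=R(Cv).
\]
Suppose $\|C\|_H<\infty$. Since $|C(u,u)|\le C(|u|,|u|)$, the form $C$ is represented on $\DD$ by a self-adjoint operator of norm $\|C\|_H$. By (2) this operator agrees with $T_C$ on $\DD_+$, and we denote it by $T_C$ too.

\section{Subcriticality and criticality}\label{SEC3}

As in \cite{L17}, we first kill by $A^-$ and then perturb by $A^+$. We carry out the second step by a series of non-negative terms, which requires no integrability. Put $T_\alpha v:=R_\alpha(Bv)$ and $T:=T_0=T_B$. For admissible $\nu$ define
\[
 R^{-A}_\alpha\nu:=\sum_{n\ge0}T_\alpha^nR_\alpha\nu,\qquad R^{-A}:=R_0^{-A}.
\]
The function $v=R^{-A}_\alpha\nu$ satisfies $v=R_\alpha(\nu+Bv)$, so it is $\alpha$-excessive. Fact (2) and the symmetry of $B$ give $\int T^nR\nu\,d\nu'=\int T^{n-1}R\nu\,d(BR\nu')$. By induction on $n$,
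\begin{equation}\label{EQ3SYM}
 \int R^{-A}\nu\,d\nu'=\int R^{-A}\nu'\,d\nu .
\end{equation}

\begin{lemma}\label{LM31}
\begin{itemize}
\item[(i)] For $f\ge0$ and $\alpha\ge0$, $\int_0^\infty\ee^{-\alpha t}P^{-A}_tf\,dt=R^{-A}_\alpha f$ q.e.
\item[(ii)] If $0<h<\infty$ and $h=w+Th$ q.e.\ with $w$ excessive, then $h\in\HH^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_t:=A^{\mu^+}_t+\sum_{s\le t}G^+(X_{s-},X_s)$. All functions are taken to vanish at the cemetery. As $G^+\ee^{-F^-}=G^+$, the L\'evy system formula yields
\begin{equation}\label{EQ3TAL}
 T_\alpha v(x)=\mathbf E_x\int_{(0,\zeta)}\ee^{-\alpha s}M_sv(X_s)\,dD_s .
\end{equation}
For $t<\zeta$, $\ee^{A^+_t}$ is the Stieltjes exponential of $D$, and therefore
\[
 \ee^{A^+_t}=1+\sum_{n\ge1}\int_{0<s_1<\dots<s_n\le t}dD_{s_1}\cdots dD_{s_n}.
\]
Multiply by $M_tf(X_t)$ and use the strong Markov property at $s_1$. We obtain $P^{-A}_t=\sum_{n\ge0}P^{(n)}_t$, where $P^{(0)}_t$ is the semigroup of $X^{A^-}$ and
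\[
 P^{(n+1)}_tf(x)=\mathbf E_x\int_{(0,t]}M_sP^{(n)}_{t-s}f(X_s)\,dD_s .
\]
Taking Laplace transforms proves (i).

In (ii), $h$ is q.e.\ equal to a finite excessive function, so it is quasi-continuous. By \eqref{EQ3TAL} and the Markov property, for q.e.\ $x$ and all $t$,
\[
 h(x)\ge P^{(0)}_th(x)+\mathbf E_x\int_{(0,t]}M_sh(X_s)\,dD_s .
\]
Induction gives $h\ge\sum_{n\le k}P^{(n)}_th$ for every $k$. Hence $h\ge P^{-A}_th$.
\end{proof}

\begin{lemma}\label{LM32}
Let $\nu\ne0$ be admissible, and suppose that $v:=R^{-A}_\alpha\nu$ is finite q.e. Then
\begin{equation}\label{EQ3HAR}
 \int u^2v^{-1}d\nu+B(u,u)\le\EE^{A^-}_\alpha(u,u)
\end{equation}
for non-negative $u\in\FF^{A^-}$, and for $u\in\DD_+$ if $\alpha=0$. Moreover, $\HH^+\ne\emptyset$ implies $\|B\|_H\le1$.
\end{lemma}

\begin{proof}
Integrating $2u(x)u(y)\le u(x)^2v(y)/v(x)+u(y)^2v(x)/v(y)$ against $B$ gives $B(u,u)\le\int u^2v^{-1}d(Bv)$. Now apply Lemma~\ref{LM21} to $\nu+Bv$.

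If $h\in\HH^+$ and $\alpha>0$, then $R^{-A}_\alpha h\le h/\alpha$ a.e.\ by Lemma~\ref{LM31}. So \eqref{EQ3HAR} applies with $\nu=h\cdot m$. Let $\alpha\downarrow0$, and use (4) and Fatou's lemma.
\end{proof}

For a measure $\nu\neq0$ of finite energy, set
\begin{equation}\label{EQ3GAM}
 \gamma(A,\nu):=\inf\Big\{\EE^{-A}(u):u\in\DD_+,\ \int u\,d\nu=1\Big\}.
\end{equation}

\begin{proposition}\label{PRO33}
Every perturbation belongs to exactly one of the three classes. It is subcritical if and only if $R^{-A}\nu<\infty$ q.e.\ for some admissible $\nu\ne0$. If $\|B\|_H\le1$ and $\nu\ne0$ has finite energy, then
\begin{equation}\label{EQ3DUA}
 \gamma(A,\nu)=\Big(\int R^{-A}\nu\,d\nu\Big)^{-1}.
\end{equation}
In this case $\gamma(A,\nu)>0$ implies subcriticality.
\end{proposition}

\begin{proof}
For $h\in\HH^+$ we have $\int_0^\infty P^{-A,h}_tf\,dt=h^{-1}R^{-A}(fh)$. By (3), this is either finite q.e.\ or infinite q.e. So $(P_t^{-A,h})$ is transient or recurrent, and which of the two does not depend on $h$. In the transient case some $R^{-A}(fh)$ with $f>0$ is finite q.e.

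Conversely, let $h:=R^{-A}\nu$ be finite q.e. Then $h=R\nu+Th$ lies in $\HH^+$ by Lemma~\ref{LM31}. Choose $f>0$ with $\int fh^2dm<\infty$. By \eqref{EQ3SYM}, $\int R^{-A}(fh)\,d\nu<\infty$. Hence $R^{-A}(fh)$ is finite q.e., and $A$ is subcritical.

For \eqref{EQ3DUA}, put $v_n:=\sum_{k\le n}T^kR\nu\in\DD_+$. The numbers $c_n:=\int v_nd\nu>0$ increase to $c:=\int R^{-A}\nu\,d\nu$. Since $v_n=R\nu+Tv_{n-1}$ for $n\ge1$, we have $\|v_n\|^2=c_n+B(v_{n-1},v_n)\le c_n+B(v_n,v_n)$. Thus
\begin{equation}\label{EQ3VN}
 \EE^{-A}(v_n/c_n)\le1/c_n ,
\end{equation}
and $0\le\gamma(A,\nu)\le1/c$. If $c<\infty$, then $v:=R^{-A}\nu$ is finite q.e., so $A$ is subcritical. In that case \eqref{EQ3HAR} gives $(\int u\,d\nu)^2\le c\int u^2v^{-1}d\nu\le c\,\EE^{-A}(u)$, which is the opposite inequality.
\end{proof}

When $\|B\|_H\le1$, $\EE^{-A}$ is the non-negative quadratic form of the operator $I-T$ on $\DD$. As $0\le I-T\le2$,
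\begin{equation}\label{EQ3RES}
 \|u-Tu\|^2\le2\,\EE^{-A}(u).
\end{equation}
Both of our proofs of criticality rest on the following statement.

\begin{proposition}\label{PRO34}
Let $\|B\|_H\le1$, and let $v_n\in\DD_+$ satisfy $\sum_n\EE^{-A}(v_n)^{1/2}<\infty$. If $h:=\liminf v_n$ is positive and finite on a non-exceptional set, then $A$ is critical.
\end{proposition}

\begin{proof}
By \eqref{EQ3RES} and (1), $h=\liminf Tv_n$ q.e. Fatou's lemma in \eqref{EQ3TAL} gives $Th\le h$ q.e. For some $\delta>0$ and $n_0$, the set $K:=\{\inf_{n\ge n_0}Tv_n\ge\delta\}$ is non-exceptional. The functions $Tv_n$ are excessive, so $h\ge\delta p_K>0$ q.e.\ by (3).

In particular $B\ne0$, and $k:=Th$ is a non-zero excessive function. Since $k\le h$, it is finite on a non-exceptional set. Hence $0<k<\infty$ q.e. From $k=T(h-k)+Tk$ and Lemma~\ref{LM31} we get $k\in\HH^+$.

If $A$ were subcritical, $v:=R^{-A}f$ would be finite q.e.\ for some $f>0$. Then \eqref{EQ3HAR} and Fatou's lemma would give $\int h^2v^{-1}f\,dm\le\liminf\EE^{-A}(v_n)=0$. This contradicts $h>0$.
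\end{proof}

\section{Characterization by the bottom of the spectrum}\label{SEC4}

The perturbations $\tilde A\preceq A$ correspond to the symmetric measures $C=\varphi B$, where $\varphi$ is a symmetric Borel function with values in $[0,1]$. The correspondence is given by $\tilde\mu^+(dx)=\varphi(x,x)\mu^+(dx)$ and $\tilde F^+=\log(1+\varphi G^+)$. We write $A_C$ for the perturbation that belongs to $C$. Its measure $\tilde\rho^+$ is $\rho_C$.

Our main theorem reads as follows.

\begin{theorem}\label{THM41}
Assume \textbf{\emph{(I)}}, and let $\rho^+$ be smooth. The following are equivalent.
\begin{itemize}
\item[(a)] Every $\tilde A\preceq A$ is subcritical, critical or supercritical according as $\lambda(\tilde A)>0$, $\lambda(\tilde A)=0$ or $\lambda(\tilde A)<0$.
\item[(b)] $\lambda_\infty(A)>0$.
\item[(c)] $\rho^+$ is of Hardy class, and $\lim_n\|1_{S_n\times S_n}B\|_H<1$ for every sequence of Borel sets $S_n\downarrow\emptyset$.
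\end{itemize}
If they fail, some $\tilde A\preceq A$ is subcritical although $\lambda(\tilde A)=0$.
\end{theorem}

We prove (c)$\Rightarrow$(b)$\Rightarrow$(a) in \S\S\ref{SEC41}--\ref{SEC42} and the remaining assertions in \S\ref{SEC43}. The first two propositions allow any normalizing measure. For a smooth $\eta\ne0$, define $\lambda^\eta$ and $\lambda^\eta_\infty$ by \eqref{EQ1LAM} and \eqref{EQ1LIN} with $\eta$ in place of $\rho^+$.

\subsection{Subcriticality and supercriticality}\label{SEC41}

\begin{proposition}\label{PRO42}
We have $\lambda^\eta<0$ if and only if $\|B\|_H>1$, and then $A$ is supercritical. If $\lambda^\eta>0$, then $A$ is subcritical and
\begin{equation}\label{EQ4LOW}
 \lambda^\eta\int u^2d\eta\le\EE^{-A}(u),\qquad u\in\DD_+ .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\|B\|_H\le1$ implies $\lambda^\eta\ge0$. Let $\|B\|_H>1$. By (4) and Fatou's lemma, $\EE^{-A}(u)<0$ for some $u\in\DD_+\cap L^2(E,\eta)$. Adding a small multiple of another element of this cone, we may arrange that $\int u^2d\eta>0$. So $\lambda^\eta<0$, and $\HH^+=\emptyset$ by Lemma~\ref{LM32}.

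If $\lambda^\eta>0$, then $\|B\|_H\le1$, and \eqref{EQ4LOW} extends from $\DD_+\cap L^2(E,\eta)$ to $\DD_+$ by (4). Take $\phi$ as in (5) with $\int\phi^2d\eta=1$. Then $\gamma(A,\phi\eta)\ge\lambda^\eta>0$, and Proposition~\ref{PRO33} applies.
\end{proof}

\subsection{Criticality}\label{SEC42}

\begin{proposition}\label{PRO43}
If $\lambda^\eta=0<\lambda^\eta_\infty$, then $A$ is critical.
\end{proposition}

\begin{proof}
We have $\|B\|_H\le1$. Choose $u_n\in\DD_+$ with $\int u_n^2d\eta=1$ and $\EE^{-A}(u_n)\to0$. We may assume that $u_n$ converges weakly in $L^2(E,\eta)$ to some $u\ge0$.

Suppose that $u=0$, and let $\nu:=\phi\eta$ be as in (5). Then $\int u_nd\nu\to0$, so $\int Tu_nd\nu\to0$ by \eqref{EQ3RES}. Since $Tu_n$ is excessive, $R_1Tu_n\le Tu_n$. Therefore
\[
 \int Tu_n\cdot R_1\nu\,dm=\int R_1Tu_n\,d\nu\le\int Tu_n\,d\nu\to0 .
\]
As $R_1\nu>0$ q.e., a subsequence of $Tu_n$ tends to $0$ $m$-a.e. By \eqref{EQ3RES} and (1), so does a subsequence of $u_n$. This contradicts $\lambda^\eta_\infty>0$. Hence $u\ne0$.

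By Mazur's lemma, there are convex combinations $v_n$ of $\{u_k:k\ge n\}$ that converge to $u$ in $L^2(E,\eta)$. Convexity gives $\EE^{-A}(v_n)\to0$. Along a subsequence, $v_n\to u$ $\eta$-a.e.\ and $\sum\EE^{-A}(v_n)^{1/2}<\infty$. A set of positive $\eta$-measure is non-exceptional, so Proposition~\ref{PRO34} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM41}, \emph{(b)}$\Rightarrow$\emph{(a)}]
First, $\rho^+$ is of Hardy class. Otherwise (4) would give $u_n\in\DD_+$ with $\int u_n^2d\rho^+=1$ and $\|u_n\|\le2^{-n}$, and then $\lambda_\infty(A)\le0$ by (1).

Let $\tilde A=A_C$. If $C=0$, then $\lambda(\tilde A)=+\infty$, and $\tilde A$ is subcritical because $X^{A^-}$ is transient. Let $C\ne0$, and let $u_n\in\DD_+$ tend to $0$ a.e.\ with $\int u_n^2d\rho_C=1$. Then $a_n:=\int u_n^2d\rho^+\in[1,\infty)$ and
\[
 \EE^{-\tilde A}(u_n)\ge\EE^{-A}(u_n)=a_n\,\EE^{-A}(u_n/\sqrt{a_n}).
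\]
The functions $u_n/\sqrt{a_n}$ are allowed in \eqref{EQ1LIN}. Hence $\lambda_\infty(\tilde A)\ge\lambda_\infty(A)>0$. Now apply Propositions~\ref{PRO42} and~\ref{PRO43} to $\tilde A$ with $\eta=\rho_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM41}, \emph{(c)}$\Rightarrow$\emph{(b)}]
Suppose that $\lambda_\infty(A)\le0$. A diagonal argument gives $u_n\in\DD_+$ with
\[
 u_n\to0\ \ m\text{-a.e.},\qquad\int u_n^2d\rho^+=1,\qquad\|u_n\|^2\le B(u_n,u_n)+1/n .
\]
By \eqref{EQ2CS} and the Hardy property, $1/\|\rho^+\|_H\le\|u_n\|^2\le2$. So $u_n\to0$ weakly in $\DD$. Take $\phi$ as in (5) for $\rho^+$. Then $\int u_n\phi\,d\rho^+\to0$, and after passing to a subsequence $u_n\to0$ $\rho^+$-a.e. The sets
\[
 S_n:=\Big\{x:\sup_{k\ge n}u_k(x)>\phi(x),\ \lim_ku_k(x)=0\Big\}
\]
decrease to $\emptyset$. By dominated convergence, $\int_{E\setminus S_n}u_n^2d\rho^+\to0$. Using \eqref{EQ2CS} once more,
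\begin{align*}
 \|u_n\|^2&\le(1_{S_n\times S_n}B)(u_n,u_n)+2B(1_{E\setminus S_n}u_n,u_n)+1/n\\
 &\le\|1_{S_n\times S_n}B\|_H\|u_n\|^2+o(1).
\end{align*}
Since $\|u_n\|$ stays away from $0$, this contradicts (c).
\end{proof}

\subsection{Necessity}\label{SEC43}

The next lemma builds a subcritical perturbation at the threshold. We add pieces that raise the norm towards $1$ and hardly change a fixed matrix element of the Green operator. All measures $C\le B$ below are symmetric.

\begin{lemma}\label{LM44}
Let $\rho^+$ be smooth, and suppose the following.
\begin{itemize}
\item[(i)] There is $c<\infty$ such that $\|\rho_C\|_H\le c$ whenever $C\le B$ and $\|C\|_H\le1$.
\item[(ii)] There are symmetric Borel sets $W_n\subset E\times E$ with $1_{W_n}\to0$ pointwise, $\|1_{W_n}B\|_H<\infty$ and $\liminf\|1_{W_n}B\|_H\ge1$.
\end{itemize}
Let $C_0\le B$ satisfy $\|C_0\|_H<1$. Then there is $C$ with $C_0\le C\le B$ such that $A_C$ is subcritical and $\lambda(A_C)=0$.
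\end{lemma}

\begin{proof}
Fix $\nu\ne0$ of finite energy and put $\Phi(C):=\int R^{-A_C}\nu\,d\nu$. If $\|C\|_H<1$, the Neumann series gives
\begin{equation}\label{EQ4PHI}
 \Phi(C)=\EE^{A^-}\big((I-T_C)^{-1}R\nu,R\nu\big)<\infty .
\end{equation}
Choose $\|C_0\|_H=\theta_0<\theta_1<\cdots$ with $\theta_k\uparrow1$. We construct $C_0\le C_1\le\dots\le B$ such that
\begin{equation}\label{EQ4IND}
 \|C_k\|_H=\theta_k,\qquad\Phi(C_k)\le\Phi(C_{k-1})+2^{-k}.
\end{equation}

Let $C_{k-1}$ be given, and take $n$ so large that $\|1_{W_n}B\|_H>\theta_k$. The function
\[
 t\mapsto\|C_{k-1}+t1_{W_n}(B-C_{k-1})\|_H
\]
is finite and continuous on $[0,1]$. It equals $\theta_{k-1}$ at $t=0$, and it is at least $\|1_{W_n}B\|_H$ at $t=1$. So it equals $\theta_k$ at some $t_n$. Put $\Delta_n:=t_n1_{W_n}(B-C_{k-1})$. Then $\|\Delta_n\|_H\le1$, and hence $\|\rho_{\Delta_n}\|_H\le c$ by (i). For $u\in\DD\cap L^2(E,\rho^+)$, \eqref{EQ2CS} and dominated convergence give
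\[
 \|T_{\Delta_n}u\|^2=\sup_{\|v\|\le1}\Delta_n(u,v)^2\le c\iint_{W_n}u(x)^2B(dxdy)\to0 .
\]
Such $u$ are dense in $\DD$, so $T_{\Delta_n}\to0$ strongly. The operators $(I-T_{C_{k-1}}-T_{\Delta_n})^{-1}$ have norm at most $(1-\theta_k)^{-1}$. By the resolvent identity they converge strongly to $(I-T_{C_{k-1}})^{-1}$. In view of \eqref{EQ4PHI}, $C_k:=C_{k-1}+\Delta_n$ satisfies \eqref{EQ4IND} for large $n$.

Let $C:=\lim_kC_k$. By monotone convergence, $\|C\|_H=1$ and $\Phi(C)\le\Phi(C_0)+1$. Thus $A_C$ is subcritical by Proposition~\ref{PRO33}, and $\lambda:=\lambda(A_C)\ge0$. If $\lambda>0$, then \eqref{EQ4LOW} and \eqref{EQ2CS} would give $(1+\lambda)C(u,u)\le\|u\|^2$ on $\DD_+$. This contradicts $\|C\|_H=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{THM41}]
Assume that no $\tilde A\preceq A$ is subcritical with $\lambda(\tilde A)=0$. This follows from (a), and we show that it implies (c).

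We first check (i) of Lemma~\ref{LM44}. If it failed, there would be $C_n\le B$ with $\|C_n\|_H\le1$ and $\|\rho_{C_n}\|_H\ge4^n$. Put $C:=\sum_{n\ge2}2^{-n}C_n\le B$. Then $\|C\|_H\le1/2$, so $A_C$ is subcritical by \eqref{EQ4PHI}, and $\lambda(A_C)\ge0$. By our assumption, $\lambda(A_C)>0$. Now \eqref{EQ4LOW} shows that $\rho_C$ is of Hardy class, whereas $\|\rho_C\|_H\ge2^n$ for all $n\ge2$. So (i) holds.

Suppose that (c) fails. If $\|B\|_H<\infty$, then (i), applied to a small multiple of $B$, shows that $\rho^+$ is of Hardy class. Hence $\lim\|1_{S_n\times S_n}B\|_H\ge1$ for some $S_n\downarrow\emptyset$, and (ii) holds with $W_n:=S_n\times S_n$.

If $\|B\|_H=\infty$, take $E_j$ as in \eqref{EQ2EXH} for $\rho^+$. The numbers $\|1_{E_j\times E_j}B\|_H$ are finite and increase to $\infty$. By subadditivity, (ii) holds with $W_n:=(E_{j_n}\times E_{j_n})\setminus(E_n\times E_n)$ for sufficiently large $j_n$.

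In both cases Lemma~\ref{LM44} with $C_0=0$ contradicts our assumption.
\end{proof}

\begin{remark}
Suppose that $\lambda(A)=\lambda_\infty(A)=0$. The criterion may still happen to hold for $A$ itself, as it does for the critical Hardy potential \cite{TU23}. But it fails arbitrarily close to $A$: for every $\varepsilon\in(0,1)$, it fails for some $A_C$ with $(1-\varepsilon)B\le C\le B$. If $\rho^+$ is not of Hardy class, take $C=(1-\varepsilon)B$. Otherwise apply Lemma~\ref{LM44} with $C_0=(1-\varepsilon)B$.
\end{remark}

\subsection{Consequences and examples}

\begin{corollary}\label{COR46}
Assume \textbf{\emph{(I)}}, and let $\rho^+$ be smooth. The spectral criterion holds for all $\tilde A\preceq A$ provided that
\begin{equation}\label{EQ4SUF}
 \lim_{n\to\infty}\|1_{S_n}\rho^+\|_H<1\quad\text{whenever }S_n\downarrow\emptyset .
\end{equation}
If $F^+=0$, this condition is also necessary.
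\end{corollary}

\begin{proof}
With $E_j$ as in \eqref{EQ2EXH}, apply \eqref{EQ4SUF} to $S_n:=\bigcup_jE_j\setminus E_n$. This shows that $\rho^+$ is of Hardy class. Next, $\|1_{S\times S}B\|_H\le\|1_S\rho^+\|_H$ by \eqref{EQ2CS}, with equality if $F^+=0$. Now use Theorem~\ref{THM41}.
\end{proof}

Recall from \cite{C02} that $\nu\in\mathbf K_1(X^{A^-})$ if there are a set $K$ with $\nu(K)<\infty$ and $\delta>0$ such that
\[
 \sup\big\{\|R(1_{(E\setminus K)\cup S}\,\nu)\|_\infty:S\subset K,\ \nu(S)<\delta\big\}<1 .
\]
Since $\|\nu\|_H\le\|R\nu\|_\infty$, every $\rho^+\in\mathbf K_1(X^{A^-})$ satisfies \eqref{EQ4SUF}. Li's hypotheses imply $\rho^+\in\mathbf K_\infty(X^{A^-})\subset\mathbf K_1(X^{A^-})$, so Corollary~\ref{COR46} contains \cite[Theorem~4.1]{L17}. It also applies whenever $\DD$ embeds compactly in $L^2(E,\rho^+)$, for then the limit in \eqref{EQ4SUF} is $0$. The following examples go beyond these cases.

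\begin{example}
Let $X$ be the rotationally symmetric $\alpha$-stable process on $\mathbb R^d$, with $\alpha<2\wedge d$. Let $\kappa^*$ be the best constant in $\kappa^*\int u^2|x|^{-\alpha}dx\le\EE(u,u)$. Suppose that
\[
 \rho^+\le(\kappa|x|^{-\alpha}+V)\,dx,\qquad0\le\kappa<\kappa^*,\quad0\le V\in L^{d/\alpha}(\mathbb R^d).
\]
By \eqref{EQ1KIL}, $\|u\|^2\ge\EE(u,u)$ for $u\ge0$. The Sobolev inequality then bounds the limit in \eqref{EQ4SUF} by $\kappa/\kappa^*$. So the criterion holds for every negative part $A^-$, although $\rho^+$ need not be of Kato class and $F$ need not be bounded.
\end{example}

\begin{example}
Let $\EE(u,u)=\int|Du|^2dm$ be the Ornstein-Uhlenbeck form on Wiener space. Take $F=0$, $\mu^-=m$ and $\mu^+=V\cdot m$, where $V\ge0$ and $\int\ee^{aV}dm<\infty$ for some $a>2$. The logarithmic Sobolev inequality $\mathrm{Ent}_m(u^2)\le2\EE(u,u)$ of \cite{G75} and the entropy inequality give
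\[
 a\int_SVu^2dm\le2\EE(u,u)+\int u^2dm\cdot\log\int\ee^{a1_SV}dm .
\]
So the limit in \eqref{EQ4SUF} is at most $2/a<1$, and the criterion holds. Here \textbf{(AC)} fails, and the embedding of $\DD$ in $L^2(E,\rho^+)$ is not compact even for $V=1$.
\end{example}

\begin{remark}
We do not treat additive functionals of zero energy, which are allowed in \cite{KK21}, directly. Chen and Zhang \cite{CZ02} reduce them to functionals of bounded variation by a Girsanov transform and a conjugation. Our results can be applied to the transformed process, since they ask no regularity of it.
\end{remark}

\section{Characterization for arbitrary perturbations}\label{SEC5}

In this section $\rho^+$ need not be smooth. We write $\gamma(A,g)$ for $\gamma(A,g\cdot m)$; see \eqref{EQ3GAM}.

\begin{theorem}\label{THM51}
Assume \textbf{\emph{(I)}} and \textbf{\emph{(AC)}}. There is a q.e.\ strictly positive function $s$, depending only on $X^{A^-}$, with the following property. Let $0\le g\le cs$ for some constant $c$, with $g$ not a.e.\ zero. Then $g\cdot m$ has finite energy, and whatever $\mu^+$ and $F^+$ are, $A$ is
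\begin{itemize}
\item[(1)] subcritical, if and only if $\gamma(A,g)>0$;
\item[(2)] critical, if and only if $\gamma(A,g)=0$;
\item[(3)] supercritical, if and only if $\gamma(A,g)<0$.
\end{itemize}
If $X^{A^-}$ is strong Feller, every bounded $g\ge0$ that has compact support and is not a.e.\ zero may be used.
\end{theorem}

By \cite[Lemma~4.5]{L17}, $X^{A^-}$ is strong Feller if $X$ is strong Feller and $\rho^-\in\mathbf K(X)$. So if we keep Li's assumptions on $X$ and $A^-$, all his assumptions on $A^+$ can be dropped, at the price of normalizing by $\int ug\,dm=1$.

The proof needs a minorization in the sense of \cite{N84}, which symmetry makes easy to obtain.

\begin{lemma}\label{LM52}
Under \textbf{\emph{(I)}} and \textbf{\emph{(AC)}} there is a function $g_0$ with $0<g_0\le1$ a.e., such that $g_0\cdot m$ has finite energy and
\[
 R_1R_1f\ge g_0\int fg_0\,dm\quad m\text{-a.e., for all }f\ge0 .
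\]
\end{lemma}

\begin{proof}
For a.e.\ $x$ and $\alpha=1,2$ we have $R_\alpha(x,dy)=r_\alpha(x,y)m(dy)$, with $r_\alpha$ jointly measurable and symmetric. The resolvent equation $R_1=R_2+R_2R_1$ and fact (3) give $r_1(x,\cdot)\ge R_1(r_2(x,\cdot))>0$ a.e., for a.e.\ $x$. Fix a set $K$ with $0<m(K)<\infty$, and put
\[
 a(x):=\max\big\{t\in[0,1]:m(\{z\in K:r_1(x,z)\ge t\})\ge\tfrac23m(K)\big\}.
\]
Then $a>0$ a.e. Two subsets of $K$ of measure at least $\frac23m(K)$ meet in measure at least $\frac13m(K)$. Therefore
\[
 \int r_1(x,z)r_1(z,y)\,m(dz)\ge\tfrac13m(K)a(x)a(y).
\]
Take $g_0:=\min\{(m(K)/3)^{1/2}a,\,\phi,\,1\}$, with $\phi$ as in (5) for $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM51}]
Put $s:=R_1g_0$. The resolvent equation gives $Rs\le Rg_0$. Hence $Rg\le cRg_0$ and $R^{-A}g\le cR^{-A}g_0$. Using this twice together with \eqref{EQ3SYM}, we get
\begin{equation}\label{EQ5CMP}
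 \int gR^{-A}g\,dm\le c^2\int g_0R^{-A}g_0\,dm .
\end{equation}
The same inequality for $R$ shows that $g\cdot m$ has finite energy.

If $\|B\|_H>1$, then $A$ is supercritical by Lemma~\ref{LM32}. Moreover $\EE^{-A}(u)<0$ for some $u\in\DD_+$. After adding a small multiple of $Rg$ we have $0<\int ug\,dm<\infty$, so $\gamma(A,g)<0$.

Now let $\|B\|_H\le1$, so that $\gamma(A,g)\ge0$. If $\gamma(A,g)>0$, then $A$ is subcritical by Proposition~\ref{PRO33}. If $\gamma(A,g)=0$, then \eqref{EQ3DUA} and \eqref{EQ5CMP} give $\int g_0R^{-A}g_0\,dm=\infty$. Put
\[
 v_n:=\sum_{k\le n}T^kRg_0,\qquad c_n:=\int v_ng_0\,dm,\qquad u_n:=v_n/c_n .
\]
Then $c_n\to\infty$. By \eqref{EQ3VN}, we may pass to a subsequence with $\sum\EE^{-A}(u_n)^{1/2}<\infty$. Each $u_n$ is excessive and $\int u_ng_0\,dm=1$, so Lemma~\ref{LM52} gives $u_n\ge R_1R_1u_n\ge g_0$ a.e. By Fatou's lemma, $\int(\liminf u_n)g_0\,dm\le1$. Thus $\liminf u_n$ is positive and finite a.e., and $A$ is critical by Proposition~\ref{PRO34}. Since the three classes are disjoint, the three equivalences follow.

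Finally, let $X^{A^-}$ be strong Feller. Then $s$ is continuous. It is positive at every point, because each $R_1(x,\cdot)$ is non-zero and absolutely continuous. So $s$ is bounded away from $0$ on compact sets.
\end{proof}

Without \textbf{(AC)} a non-negative Schr\"odinger form can be supercritical, and then no infimum of $\EE^{-A}$ can be negative. This is the third alternative in the trichotomy of \cite{S22}. For completeness we give an instance, based on the familiar fact that the increments of a simple random walk are not a coboundary.

\begin{example}\label{EX53}
Let $E=\{-1,1\}^{\mathbb Z}$, with the fair coin-tossing measure $m$ and the shift $\theta$. The form $\EE(u,u)=\int(u\circ\theta-u)^2dm+\int u^2dm$ on $L^2(E,m)$ is regular, irreducible and transient. Put $b(x):=x_0\log(3/2)$ and $q:=\ee^{b}+\ee^{-b\circ\theta^{-1}}\le3$. Take $\mu^+=(3-q)\cdot m$, $\mu^-=0$ and $F=0$. Then
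\[
 \EE^{-A}(u)=\int\big(\ee^{b/2}u-\ee^{-b/2}\,u\circ\theta\big)^2dm\ge0 .
\]

Suppose that $h\in\HH^+$. Letting $t\downarrow0$ in $P_t^{-A}h\le h$ gives $h\circ\theta+h\circ\theta^{-1}\le qh$ a.e. For a typical $x$, define $\psi_0:=1$, $\psi_{n+1}:=\ee^{b(\theta^nx)}\psi_n$ and $w_n:=h(\theta^nx)/\psi_n$ for $n\in\mathbb Z$. The inequality for $h$ says that $\psi_n\psi_{n+1}(w_{n+1}-w_n)$ is non-increasing in $n$. Simple random walk is recurrent, so $\sum(\psi_n\psi_{n+1})^{-1}$ diverges in both directions. Since $w_n>0$, the sequence $w_n$ must be constant. Hence
\[
 \log h\circ\theta^n-\log h=\sum_{k=0}^{n-1}b\circ\theta^k\quad\text{a.e.}
\]
The laws of the left side are tight, and those of the right side are not. So $\HH^+=\emptyset$.
\end{example}

\end{document}
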